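\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\def\d{\mathrm{d}}
\begin{document}

\title{Spreading on a timeline: three-loop critical exponents\\ and a second expansion at $\kappa=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the absorbing phase transition of a process in which active sites on a timeline activate later sites after delays distributed as $(\Delta t)^{-1-\kappa}$. For $1/3<\kappa<1$ the transition has one non-trivial exponent $\nu_\parallel$, previously calculated to first order in $\varepsilon=\kappa-1/3$. Exploiting the M\"obius covariance of the critical theory, we obtain the three-loop result $\nu_\parallel=3-\frac94\varepsilon+28.04\,\varepsilon^2-818.8\,\varepsilon^3+\mathcal O(\varepsilon^4)$, with exact expressions for the coefficients. We also find that the transition becomes weakly coupled again for $\kappa\to1$, where $\nu_\parallel=(1-\kappa)^{-1/2}+\frac12+(\frac58+\frac{\pi^2}{24})(1-\kappa)^{1/2}+\mathcal O(1-\kappa)$. Interpolations of the two series, with no fitted parameter, reproduce the published simulation data over the whole range to about 3\% or better.
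\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the timeline spreading process (TSP) of Barato and Hinrichsen~\cite{BH}. Its sites $t\in\mathbb Z$ are active or inactive, and it evolves by two rules:
\begin{itemize}
\item The sites are visited in chronological order. An active site emits a random number of flights with finite mean $\bar n$.
\item Each flight lasts a random time with distribution $P(\Delta t)\sim(\Delta t)^{-1-\kappa}$, $0<\kappa<1$, and activates the site on which it lands. Landing on an active site has no effect.
\end{itemize}
At a threshold $\bar n_c$ there is a continuous transition from extinction to survival. It is the zero-dimensional case of directed percolation (DP) with temporal L\'evy flights~\cite{Adamek,JD}. For $\kappa=1/2$ it also describes the transition of diffusing particles that react only at a boundary site~\cite{DW,BH08,Simplest}.

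The critical behavior is of mean-field type for $\kappa<1/3$. For $\kappa>1/3$ scaling relations leave one unknown exponent, $\nu\equiv\nu_\parallel$. Deloubri\`ere and van Wijland~\cite{DW}, and Barato and Hinrichsen~\cite{BH}, found
\begin{equation}\label{old}
\nu=3-\tfrac94\varepsilon+\mathcal O(\varepsilon^2),\qquad \varepsilon=\kappa-\tfrac13 .
\end{equation}
Ref.~\cite{BH} proposes the next order as an open problem. Its simulations show that $\nu$ soon departs from (\ref{old}), passes through a minimum, and grows as $\kappa\to1$. We know of no published calculation of $\nu$ beyond (\ref{old}), and of none near $\kappa=1$. Second-order results exist for DP with \emph{spatial} L\'evy flights~\cite{JS}. For the unoriented analog of the TSP, Hutchcroft~\cite{Hutch} has proved the values of the exponents that follow from hyperscaling, but these do not include $\nu$.

Here we determine $\nu$ at both ends of the interval $1/3<\kappa<1$. At the lower end we carry (\ref{old}) to three loops, see Eq.~(\ref{main1}). The tool is the skeleton bootstrap of Polyakov and Migdal~\cite{Polyakov,Migdal}, which has been used for short-range $\phi^3$ theory~\cite{Mack,Pism}. We adapt it to causal propagators, and only four graphs remain to be computed.

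At the upper end we derive three terms of an expansion in $\sqrt{1-\kappa}$, see Eq.~(\ref{main2}). The idea of expanding in rare defects is due to Anderson and Yuval~\cite{AY}, Kosterlitz~\cite{Kost} and Cardy~\cite{Cardy}, who treated equilibrium chains. For the Ising chain it was recently developed to higher orders by Benedetti \textit{et al.}~\cite{BLMV}. The defect gas of the TSP is different, because it is directed, and it leads to different exponents.

Our derivations are at the usual level of the perturbative renormalization group (RG) and are not mathematical theorems. They rely on universality, on perturbative renormalizability, and on the known non-renormalization of the L\'evy operator. We have performed no simulations.

Section~2 recalls the scaling theory. In Sect.~3 the field theory is reduced to two equations, which are solved to three loops in Sect.~4. Section~5 treats the limit $\kappa\to1$, and Sect.~6 compares both series with the data of Ref.~\cite{BH}. The appendix contains auxiliary integrals.

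\section{Scaling properties of the model}

Let $\varrho(t)$ be the probability that site $t$ is active when the process starts from a single seed at time $0$. Near the transition
\begin{equation}
\varrho(t)\simeq t^{-\alpha}\,\mathcal F\bigl((\bar n-\bar n_c)\,t^{1/\nu}\bigr).
\end{equation}
The process is described by the action~\cite{DW,BH}
\begin{equation}
\mathcal S=\int\d t\,\Bigl[\bar\phi\,(\tilde\partial_t^\kappa-m)\,\phi+\frac{g_0}{2}\,\bar\phi\,(\phi-\bar\phi)\,\phi\Bigr],
\end{equation}
where $\tilde\partial_t^\kappa$ multiplies a Laplace transform by $p^\kappa$. The action is invariant under rapidity reversal, $\phi(t)\leftrightarrow-\bar\phi(-t)$, and the non-local operator $\tilde\partial_t^\kappa$ is not renormalized. For $\kappa>1/3$ both fields therefore have the scaling dimension
\begin{equation}\label{Delta}
\Delta=\frac{\beta}{\nu}=\frac{\alpha}{2}=\frac{1-\kappa}{2}.
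\end{equation}
It will be convenient to define $\mu$ and $\gamma$ by
\begin{equation}
\mu=1-3\Delta=\tfrac32\varepsilon,\qquad \frac1\nu=\kappa-\gamma .
\end{equation}
Thus $\kappa=(1+2\mu)/3$ and $\Delta=\kappa-\mu$. Our first task is to find $\gamma$ as a series in $\mu$.

\section{Field theory}

\subsection{Skeleton expansion}

At criticality we normalize the fields so that the full propagator is
\begin{equation}
G(t)=\theta(t)\,t^{\kappa-1}/\Gamma(\kappa),\qquad G(p)=p^{-\kappa}.
\end{equation}
All lines point forward in time. Let $\mathcal V(t_a;t_b,t_c)$ be the full amputated branching vertex, with incoming leg $a$ and outgoing legs $b,c$. By rapidity reversal, the merging vertex is its mirror image with the opposite sign.

The function $\mathcal V$ equals the bare vertex plus the sum of all skeleton graphs. These are the irreducible graphs without self-energy or vertex subgraphs, built from full propagators and full vertices. The bare vertex is a contact term and drops out at separated times. The skeleton integrals then converge, since they have no subdivergences.

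To list the skeletons, join the three external legs to one additional vertex. At $L$ loops this gives a cubic graph with $2L+2$ vertices. It has no cut of at most three edges other than those that isolate a single vertex. For $L\le3$ the only such graphs are the tetrahedron ($L=1$), the bipartite graph $K_{3,3}$ ($L=2$), and the cube and the Wagner graph ($L=3$). The Wagner graph is an octagon with its four long diagonals. All four graphs are vertex-transitive, so it does not matter which vertex is removed again.

It remains to sum over the directions of the lines. We label the three external vertices by their legs. We call such a vertex a \emph{source}, a \emph{relay} or a \emph{sink} if it has two, one or no outgoing internal lines. Causality imposes three conditions:
\begin{itemize}
\item The vertex $a$ is a source.
\item Each of $b,c$ is a relay or a sink, and at least one is a sink.
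\item Each internal vertex has both incoming and outgoing lines.
\end{itemize}

\subsection{M\"obius covariance and the full vertex}

An increasing M\"obius map $f$ satisfies $f(t)-f(s)=(t-s)\sqrt{f'(t)f'(s)}$. Hence $G$ is covariant with weight $\Delta$ at both ends. If $\mathcal V$ is covariant with weight $1-\Delta$ on each leg, every time integration in a skeleton graph is invariant. No contribution from infinity arises, because causality confines all internal times between the external ones. The sum of the skeletons is then again covariant, and it is symmetric in $b,c$.

Up to normalization there is only one causal function with these properties:
\begin{equation}\label{triangle}
\mathcal V(0;t_b,t_c)=N\,\theta(t_b)\theta(t_c)\,\bigl(t_b\,t_c\,|t_b-t_c|\bigr)^{\Delta-1}.
\end{equation}
The singularity at coinciding times is defined by analytic continuation in $\Delta$. The ansatz (\ref{triangle}) therefore solves the vertex equation provided that one numerical condition holds. It is the perturbative fixed point, since iterating the vertex equation fixes the shape of $\mathcal V$ order by order, starting from the local vertex.

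Attaching propagators to the two outgoing legs gives a covariant function with weights $(1-\Delta;\Delta,\Delta)$. It must be of the form $g\,C_\mu$, where
\begin{equation}\label{C}
C_j(s;t,t')=G(t-s)\,G(t'-s)\left[\frac{|t-t'|}{(t-s)(t'-s)}\right]^{j}.
\end{equation}
This defines the coupling $g$, and $j=0$ corresponds to a local vertex. Equation (\ref{C}) provides a simple \emph{dressing rule}:
\begin{itemize}
\item If the two outgoing lines of a branching vertex end at local vertices, dressing it multiplies the integrand by the $j$th power of the bracket.
\item The mirror image of this rule applies to a merging vertex and its two incoming lines.
\item If one outgoing leg is external and is integrated over all times, the factor is the limit $t'\to\infty$, namely $(t-s)^{-j}$.
\end{itemize}
We may give each vertex its own $j$ and set $j=\mu$ at the end. In the absence of subdivergences the graphs are analytic in these parameters.

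\subsection{Equation for the coupling}

The Laplace transform of $G(t)t^{-\mu}$ is $p^{\mu-\kappa}\Gamma(\kappa-\mu)/\Gamma(\kappa)$. The last dressing rule therefore gives
\begin{equation*}
\int\d t_c\,\mathcal V(0;t_b,t_c)=\frac{g\,\Gamma(\kappa-\mu)}{\Gamma(\kappa)\Gamma(-\mu)}\,t_b^{-1-\mu}.
\end{equation*}
By (\ref{triangle}) the coefficient of $t_b^{-1-\mu}$ also equals
\begin{equation*}
N\bigl[B(\Delta,\Delta)+B(\Delta,\kappa)\bigr]=N\,B(\Delta,\kappa)\,(1+2\cos\pi\Delta),
\end{equation*}
where $B$ is Euler's beta function. This fixes $N$.

We now multiply the vertex equation by $|t_b-t_c|^\mu$ and integrate over $t_b$ and $t_c$. The integrand is scale invariant, and we divide out the dilatations by setting one time difference equal to $1$. The left-hand side gives $2NB(\Delta,\kappa)$. On the right-hand side each loop contributes a branching vertex, a merging vertex and three propagators. With
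\begin{equation*}
u=\frac{g^2}{\Gamma(\kappa)^3},\qquad H(j)=\frac{j\,\Gamma(\kappa-j)}{\Gamma(1-j)\Gamma(\kappa)}
\end{equation*}
we obtain
\begin{equation}\label{Veq}
\frac{2H(\mu)}{1+2\cos\pi\Delta}=uV_1-u^2V_2+u^3V_3-\dots
\end{equation}
Here $V_L$ is the sum of the $L$-loop skeletons with lines $t^{\kappa-1}$, dressed vertices and the projection factor $|t_b-t_c|^\mu$.

\subsection{Equation for the exponent}

A small deviation from criticality changes the propagator by $\delta G(p)\propto p^{-\kappa-1/\nu}$. Since $\delta G=G\,\delta\Sigma\,G$, we may take
\begin{equation*}
\delta\Sigma(t)=\frac{t^{-1-\gamma}}{\Gamma(-\gamma)},\qquad
\delta G(t)=\frac{\Gamma(\kappa)}{\Gamma(\kappa-\gamma)}\int\d s\;G(s)\,G(t-s)\,(t-s)^{-\gamma}.
\end{equation*}
The function $\delta\Sigma$ is a vertex with legs $a$ and $c$ and a mass insertion $b$. It obeys a skeleton equation with the same graphs. Now $c$ is always a sink, and $b$ is always a relay, dressed with $j=\gamma$. Setting $t_c-t_a=1$ and calling the sum of the $L$-loop graphs $P_L$, we find
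\begin{equation}\label{Peq}
H(\gamma)=uP_1-u^2P_2+u^3P_3-\dots
\end{equation}
Both $u$ and $\gamma$ are of order $\mu$. To obtain $\gamma$ through $\mu^3$, we need the one-loop graph to second order in $\mu$, the two-loop graph to first order, and the three-loop graphs at $\mu=0$.

\section{Three-loop calculation}

We use the constants
\begin{equation*}
B_0=B(\tfrac13,\tfrac13)=5.299916,\quad T=\frac{\pi}{2\sqrt3},\quad \ell=\tfrac32\ln3,\quad \Psi=\psi'(\tfrac13)=10.095597 .
\end{equation*}
In these terms the digamma function has $\psi(\frac13)=\psi(1)-T-\ell$, $\psi(\frac23)=\psi(1)+T-\ell$ and $\psi'(\frac23)=\frac43\pi^2-\Psi$.

We also write $|xy|=|t_x-t_y|$. At $\mu=0$ the star--triangle identity~\cite{DPP} reads
\begin{equation}\label{star}
\int\d t_w\,\bigl(|wx||wy||wz|\bigr)^{-2/3}=B_0\,\bigl(|xy||yz||zx|\bigr)^{-1/3}.
\end{equation}
It holds for each of the three arcs into which $t_x,t_y,t_z$ divide the projective line, as one sees by mapping the points to $0,1,\infty$. In particular, an external vertex joined to $x$ and $y$ integrates to $B_0|xy|^{-1/3}$, whether it is a source, a relay or a sink.

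\subsection{One loop}

In the triangle put $t_a=0$, $t_b=s$ and $t_c=1$. Dress the vertices with $j_a,j_b,j_c$ and use the projection $|bc|^{j_0}$. Simply multiplying the dressing factors would give
\begin{equation}\label{naive}
B(\kappa-j_a+j_c,\;\kappa+j_a-j_b-j_c+j_0).
\end{equation}
This is exact unless two factors claim the same line or leg. That happens for the pairs $(b,c)$, $(b,0)$ and $(a,c)$. To second order we need one mixed derivative for each of them, with the other two parameters set to zero.

\emph{Pair $(b,c)$.} The line through $b$ is the convolution of $t^{\kappa-1}$ with $t^{\kappa-1-j_b}$. We may exchange the two factors, so that the undressed one enters $c$. The dressing rule then applies, and the exact value is $B(\kappa-j_b+j_c,\kappa-j_c)$. Its ratio to (\ref{naive}) is $\exp(-2\Psi j_bj_c)$ to second order.

\emph{Pair $(b,0)$.} The propagator that (\ref{C}) attaches to the external leg of $b$ has to be removed. This is done by applying to the projection factor the operator
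\begin{equation*}
Df(s)=-\frac1{\Gamma(1-\kappa)}\int_0^\infty\d r\;r^{-\kappa}f'(s+r),
\end{equation*}
which inverts the transposed propagator. After rescaling, (\ref{naive}) is multiplied by $\Lambda(j_b,j_0)$, where
\begin{equation*}
\Lambda(j,j')=1+\int_0^\infty\d s\;G(s)\Bigl[\bigl(|s-1|/s\bigr)^{j}-1\Bigr]\,D|s-1|^{j'} .
\end{equation*}
Now $D\ln|s-1|$ equals $-\Gamma(\kappa)|s-1|^{-\kappa}$ for $s>1$, and $\cos\pi\kappa$ times this expression for $s<1$. Hence $\Lambda=1+\chi\,jj'+\dots$ with
\begin{align*}
\chi&=-\cos\pi\kappa\int_0^1\d s\,\frac{s^{\kappa-1}}{(1-s)^\kappa}\ln\frac{1-s}{s}-\int_1^\infty\d s\,\frac{s^{\kappa-1}}{(s-1)^\kappa}\ln\frac{s-1}{s}\\
&=-\pi^2\cot^2\pi\kappa+\psi'(1-\kappa).
\end{align*}
At $\kappa=1/3$ this is $\chi=\pi^2-\Psi$.

\emph{Pair $(a,c)$.} The line from $a$ to $c$ is attached twice, so one inverse propagator must be inserted. The resulting expression is a covariant function of $t_a,t_b,t_c$. Sending $t_c$ to infinity turns it into the previous integral, and the correction is $\Lambda(j_a,j_c)$.

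For $P_1$ we set $(j_a,j_b,j_c,j_0)=(\mu,\gamma,\mu,0)$. For $V_1$ all four parameters equal $\mu$, and either $b$ or $c$ can be the relay. Up to third-order terms in the exponents,
\begin{equation}\label{L1}
P_1=B(\kappa,\kappa-\gamma)\,e^{\chi\mu^2-2\Psi\mu\gamma},\qquad
V_1=2B(\kappa,\kappa)\,e^{2(\chi-\Psi)\mu^2}.
\end{equation}

\subsection{Two loops}

Here two internal vertices $x,y$ are each joined to $a$, $b$ and $c$. The symmetry factor $1/2$ is removed by taking $t_x<t_y$. By (\ref{star}), each of the three admissible choices for $(b,c)$ gives $B_0^3$ at $\mu=0$.

To first order the corrections add, so the dressing rule can be used for one vertex at a time. Each line $t^{\kappa-1}$ contributes in addition $\frac23\mu\ln t$. We thus need averages of logarithms with respect to the leading-order integrand.

Put $t_x=0$ and $t_y=1$. The source then lies at $1-1/v$, a relay at $v$, and a sink at $1/v$. The three variables $v$ are independent, with density $[v(1-v)]^{-2/3}/B_0$. For two such variables (see the appendix)
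\begin{equation}\label{averages}
\langle\ln v\rangle=-2T,\qquad\langle\ln(1-vv')\rangle=-S,\qquad\langle\ln|v-v'|\rangle=-S-T,
\end{equation}
where $S=(3T-\ell)/2$. We abbreviate $[xy]=\langle\ln|xy|\rangle$, and so on.

If $b$ is a relay and $c$ a sink, (\ref{averages}) gives
\begin{gather*}
[xy]=[ax]=[yc]=0,\qquad [ay]=[xc]=2T,\qquad [xb]=[by]=-2T,\\
[ab]=[bc]=2T-S,\qquad [ac]=4T-S .
\end{gather*}
The contributions of the six lines cancel. In units of $\mu$, the vertices $a$ and $c$ contribute $-2T$ each, while $x$ and $y$ contribute $2T-S$ each. Their sum is $-2S$. The remaining terms depend on the equation:
\begin{itemize}
\item In $P_2$ the insertion adds $\gamma([ac]-[by])$. The term $[ac]$ converts to the convention $t_c-t_a=1$.
\item In $V_2$ the relay and the projection add $\mu([bc]-[by])$, for a total of $(4T-3S)\mu$.
\end{itemize}

If both $b$ and $c$ are sinks, then $[xb]=2T$, $[yb]=0$ and $[bc]=3T-S$. The lines contribute $4T$, and $a,b,c$ contribute $-2T$ each. The vertex $x$ gives $[bc]-4T$, while $y$ and the projection give $[bc]$ each. The total is $(3T-3S)\mu$. Altogether
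\begin{equation}\label{L2}
P_2=B_0^3\bigl[1-2S\mu+(6T-S)\gamma\bigr],\qquad
V_2=3B_0^3\bigl[1+(\tfrac{11}3T-3S)\mu\bigr].
\end{equation}

\subsection{Three loops}

At $\mu=0$ we can write $V_3=2P_3+Q_3$, where $Q_3$ collects the graphs with two sinks.

\emph{The cube.} There is one labeled graph. In it $x$ is joined to $b,c$, $y$ to $a,c$, and $z$ to $a,b$, and a further vertex $w$ is joined to $x,y,z$. Integrating over $a,b,c,w$ with (\ref{star}) leaves $B_0^4(|xy||yz||zx|)^{-2/3}$. This integrates to $B_0^5$ for each time order of $x,y,z$, so it remains to count the admissible configurations.

The vertex $w$ lies either between the first two or between the last two of $x,y,z$. The earliest of these three must be fed by $a$, so it is $y$ or $z$.
\begin{itemize}
\item For the orders $yzx$ and $zyx$, both positions of $w$ and all three choices for $(b,c)$ are admissible.
\item For the order $yxz$, the vertex $b$ must be a sink, and $x$ must be fed by $c$ or by $w$. This leaves two possibilities if $c$ is a relay and one if $c$ is a sink.
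\item The order $zxy$ follows from the previous case by exchanging $b$ and $c$.
\end{itemize}
Each choice for $(b,c)$ thus occurs six times. The cube contributes $6B_0^5$ to both $P_3$ and $Q_3$.

\emph{The Wagner graph.} The internal vertices form a path $1$--$2$--$3$--$4$. The three external vertices are joined to the pairs $(1,3)$, $(2,4)$ and $(1,4)$. Integrating them out leaves
\begin{equation}\label{penta}
B_0^3\,\bigl(|12||23||34|\bigr)^{-2/3}\bigl(|13||24||14|\bigr)^{-1/3}.
\end{equation}
With a fifth point at infinity this is a M\"obius-invariant integrand. It has exponent $-2/3$ on the sides of the pentagon $\infty1234$ and $-1/3$ on its diagonals. By the symmetry of the pentagon, its integral over a given order depends only on the number $n$ of sides that join cyclic neighbors. We call this integral $B_0^3J_n$.

The reflection of the path is the only symmetry of the graph, and we remove it by placing $1$ before $4$. For each order, let $N_P$ be the number of admissible ways to make the external vertices one source, one relay and one sink. Let $N_Q$ be the number of ways with one source and two sinks. Testing the causality conditions at the four internal vertices gives Table~\ref{count}.

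\begin{table}[ht]
\centering\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|cccccccccccc}
order&1234&1324&1243&1432&2134&3214&1342&1423&3124&2143&2314&3142\\\hline
$n$&5&3&3&3&3&3&2&2&2&2&2&0\\
$N_P$&3&3&1&2&1&2&2&1&2&1&1&1\\
$N_Q$&2&1&1&1&1&1&1&1&1&1&1&1
\end{tabular}
\caption{Admissible orientations of the Wagner graph.}\label{count}
\end{table}

The contribution to $P_3$ is $B_0^3(3J_5+9J_3+7J_2+J_0)$. The contribution to $Q_3$ is $2B_0^3(2J_5+5J_3+5J_2+J_0)$, where the factor $2$ counts the labelings of the sinks.

Only two of the $J_n$ are independent, by a contour argument familiar from string amplitudes~\cite{Plahte}. Move the fifth point along the real line and close the contour in the upper half plane. Passing $1$ or $4$ changes the phase by $2\pi/3$, and passing $2$ or $3$ changes it by $\pi/3$. For the cyclic orders $1234$ and $1324$ this gives
\begin{equation*}
J_5-J_3-J_2=0,\qquad J_3-J_2-J_0=0 .
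\end{equation*}
Adding the cube, we arrive at
\begin{equation}\label{L3}
P_3=6B_0^5+B_0^3(11J_5+2J_0),\qquad Q_3=6B_0^5+2B_0^3(7J_5+J_0).
\end{equation}

To evaluate $J_5$ and $J_0$, place the four points of (\ref{penta}) at $0<vv'<v<1$. Then
\begin{align}
J_5&=\int_0^1\!\!\int_0^1\frac{[v(1-v)v'(1-v')]^{-2/3}}{(1-vv')^{1/3}}\,\d v\,\d v'=B_0^2\;{}_3F_2(\tfrac13,\tfrac13,\tfrac13;\tfrac23,\tfrac23;1)=37.266,\nonumber\\
J_0&=\int_0^1\!\!\int_0^1\frac{[v(1-v)v'(1-v')]^{-1/3}}{(1-vv')^{2/3}}\,\d v\,\d v'=B(\tfrac23,\tfrac23)^2\;{}_3F_2(\tfrac23,\tfrac23,\tfrac23;\tfrac43,\tfrac43;1)=6.1956 .\label{J}
\end{align}
The numbers follow from the first terms of the series and their asymptotic tails. As a check, the order $1324$ gives directly $J_3=\frac43\pi^2\,{}_3F_2(\frac13,\frac23,\frac23;1,1;1)=21.731$, which agrees with $(J_5+J_0)/2$.

\subsection{Critical exponents}

Let $U=uB(\kappa,\kappa)$, and note that $B(\kappa,\kappa-\gamma)=B_0(1-\frac83T\mu+2T\gamma+\dots)$. Inserting (\ref{L1}) and (\ref{L2}) into (\ref{Peq}) and (\ref{Veq}) gives
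\begin{align}
\gamma\,E_P&=U-B_0(1+\delta_P)\,U^2+\frac{P_3}{B_0^3}\,U^3,\label{e1}\\
\frac\mu2\,E_V&=U-\frac32B_0(1+\delta_V)\,U^2+\frac{V_3}{2B_0^3}\,U^3 .\label{e2}
\end{align}
Here $\delta_P=(\frac{16}3T-2S)\mu+(4T-S)\gamma$ and $\delta_V=(9T-3S)\mu$, while
\begin{equation*}
E_P=\frac{\Gamma(2\kappa-\gamma)\,e^{2\Psi\mu\gamma-\chi\mu^2}}{\Gamma(1-\gamma)\Gamma(2\kappa)},\qquad
E_V=\frac{2\,\Gamma(\kappa-\mu)\,e^{2(\Psi-\chi)\mu^2}}{\Gamma(1-\mu)\Gamma(\kappa)(1+2\cos\pi\Delta)} .
\end{equation*}
To lowest order $\gamma=\mu/2$, which is the known result (\ref{old}). Using this in the second-order terms,
\begin{equation*}
\ln E_P=(\ell-T)\gamma+\bigl(\tfrac{61}{24}\Psi-\tfrac{251}{144}\pi^2\bigr)\mu^2,\qquad
\ln E_V=\ell\mu+\bigl(\tfrac{23}{6}\Psi-\tfrac{145}{72}\pi^2\bigr)\mu^2 .
\end{equation*}
Equation (\ref{e2}) yields $U=\frac\mu2[1+(\ell+\frac34B_0)\mu+\dots]$. The logarithm of the ratio of (\ref{e1}) and (\ref{e2}) is
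\begin{equation*}
\ln\frac{2\gamma}{\mu}=\ln\frac{E_V}{E_P}+B_0U\Bigl[\tfrac12+\bigl(\tfrac{37}6T-2S\bigr)\mu\Bigr]+U^2\Bigl[\tfrac58B_0^2-\frac{Q_3}{2B_0^3}\Bigr]+\mathcal O(\mu^3).
\end{equation*}
With (\ref{L3}), the solution is $\gamma=\frac\mu2(1+k_1\mu+k_2\mu^2+\dots)$, where
\begin{align*}
k_1&=\tfrac14B_0+\tfrac12(\ell+T)=2.60239,\\
k_2&=-\tfrac14(7J_5+J_0)-\tfrac38B_0^2+\bigl(\tfrac{11}6T+\tfrac34\ell\bigr)B_0+\tfrac{31}{24}\Psi-\tfrac{11}{48}\pi^2-\tfrac18(\ell-T)^2=-51.225 .
\end{align*}
Returning to $\varepsilon=\frac23\mu$, we have our first main result:
\begin{equation}\label{main1}
\boxed{\;\frac1\nu=\frac13+\frac\varepsilon4-\frac98k_1\,\varepsilon^2-\frac{27}{16}k_2\,\varepsilon^3+\mathcal O(\varepsilon^4).\;}
\end{equation}
With (\ref{Delta}) it implies
\begin{align}
\nu&=3-\tfrac94\varepsilon+28.037\,\varepsilon^2-818.8\,\varepsilon^3+\mathcal O(\varepsilon^4),\label{nueps}\\
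\beta&=1-\tfrac94\varepsilon+10.471\,\varepsilon^2-286.9\,\varepsilon^3+\mathcal O(\varepsilon^4).
\end{align}
The second-order terms have the sign that was anticipated in Ref.~\cite{BH} from the simulations.

\section{Renormalization group near $\kappa=1$}

\subsection{A variant with rare interruptions}

Let $\eta=1-\kappa$ be small. By universality we are free to choose a convenient variant of the TSP. We take the number of flights to be Poisson distributed, so that different pairs of sites are linked independently. We also make the link to the next site almost certain. In the continuum this gives the following model:
\begin{itemize}
\item Activity persists until it meets a \emph{cut}. The cuts form a Poisson process of rate $y_0$.
\item Flights from $s$ to $s'$ form a Poisson process of intensity $K(1-\eta)(s'-s)^{\eta-2}$, for $s'-s$ above a short cutoff $t_0$. A flight that starts at an active time restores the activity where it lands.
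\end{itemize}
Without cuts $\varrho=1$, and we expand in their number. Let $f(s_1,s_2,\dots)$ be the probability that $t$ is inactive for given cuts. Then
\begin{equation}\label{virial}
1-\varrho(t)=y_0\int\d s\,f(s)+y_0^2\int_{s_1<s_2}\d s_1\d s_2\,\bigl[f(s_1,s_2)-f(s_1)-f(s_2)\bigr]+\dots
\end{equation}
A single cut is fatal if no flight passes over it. Thus $y_0f(s)=y\,e^{-W(s)}$ with
\begin{equation}\label{W}
W(s)=\frac K\eta\bigl[s^\eta+(t-s)^\eta-t^\eta-1\bigr],
\end{equation}
where a cutoff-dependent constant has been absorbed in the fugacity $y$. For $\eta=0$ this becomes $e^{-W}=[s(t-s)/t]^{-K}$. The cuts are therefore marginal at $K=1$.

\subsection{Flow equations}

Cuts on short scales reduce the probability that the start of a long flight is reached. They also reduce the probability that the activity at its end survives. The same two factors multiply $\varrho$, because a flight probes the same observable and creates the same kind of seed. Hence
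\begin{equation}
X=Kt^\eta\varrho(t)-1,\qquad Y=-\frac{\d\ln\varrho}{\d\tau},\qquad \tau=\ln t,
\end{equation}
can serve as the renormalized flight amplitude and the renormalized fugacity. The product $K\varrho$ is the analog of the effective coupling of Aizenman and Newman~\cite{AN}. These two couplings replace the bare parameters and obey
\begin{equation}\label{flow}
\frac{\d X}{\d\tau}=(1+X)(\eta-Y),\qquad \frac{\d Y}{\d\tau}=-Y\,\Phi(X,Y,\eta).
\end{equation}
The first equation is exact by definition, and the second defines $\Phi$. Renormalizability means that $\Phi$ is a power series in its three arguments. The terms of (\ref{virial}) have poles at $K=1$, so their cancellation in $\Phi$ provides a check.

\subsection{One cut}

Let $k=Kt^\eta$ and $x=k-1$. Substituting $s\to ts$ in (\ref{W}) shows that, to first order in $y$,
\begin{equation*}
Y=y\,t\,e^{-K(t^\eta-1)/\eta}\;\mathcal Y(k,\eta)
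\end{equation*}
for some function $\mathcal Y$. This function is regular at $k=1$, $\eta=0$. Indeed,
\begin{equation*}
\partial_t\int_0^t\d s\,e^{-W}=e^{-W(t/2)}-2\int_0^{t/2}\d s\,e^{-W}\partial_tW,
\end{equation*}
and $\partial_tW=\mathcal O(s)$ removes the singularity at $s=0$.

For $\eta=0$ the one-cut term is $\varrho=1+\varrho_1yt^{-x}$, with
\begin{equation}
\varrho_1=-B(-x,-x)=\frac2x\bigl(1-\zeta_2x^2+\mathcal O(x^3)\bigr),\qquad\zeta_2=\frac{\pi^2}6 .
\end{equation}
Hence $\mathcal Y(k,0)=x\varrho_1$. Differentiating $\ln Y$, and noting that $X=x$ at this order, we find
\begin{equation}\label{Phi1}
\Phi(X,0,\eta)=x-\eta k\,\partial_k\ln\mathcal Y=X+2\zeta_2\,\eta X+\mathcal O(\eta^2,\eta X^2).
\end{equation}

\subsection{Two cuts}

For the second-order term it suffices to take $\eta=0$. We write $\varrho=1+\varrho_1z+\varrho_2z^2+\dots$ with $z=yt^{-x}$. Then
\begin{equation*}
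X=x+(1+x)\varrho_1z+\dots,\qquad Y=x\varrho_1z+x(2\varrho_2-\varrho_1^2)z^2+\dots
\end{equation*}
Differentiating $\ln Y$ and eliminating $z$ gives
\begin{equation}\label{Phi2}
\Phi(X,Y,0)=X+Y\Bigl[\frac{2\varrho_2}{\varrho_1^2}-2-\frac1x\Bigr]_{x=X}+\mathcal O(Y^2).
\end{equation}

With two cuts $s_1<s_2$ there are two ways to fail. Either no flight from $(0,s_1)$ lands in $(s_1,t)$, which has probability $f(s_1)$. Or the activity is restored at a first time $r\in(s_1,s_2)$ and then fails to pass $s_2$.

In the second case, flights from $(0,s_1)$ land at $r$ with rate $Ks_1/[r(r-s_1)]$. There must be no flights from $(0,s_1)$ to $(s_1,r)$, from $(0,s_1)$ to $(s_2,t)$, or from $(r,s_2)$ to $(s_2,t)$. Each of these conditions has a probability given by the exponential of minus the mean number of such flights. For $t=1$ we obtain
\begin{equation}\label{rho2}
\varrho_2=-\int\d s_1\,\d r\,\d s_2\;\frac{Ks_1}{r(r-s_1)}
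\left[\frac{r}{s_1(r-s_1)}\cdot\frac{s_2-s_1}{s_2(1-s_1)}\cdot\frac{1-r}{(s_2-r)(1-s_2)}\right]^K ,
\end{equation}
integrated over $0<s_1<r<s_2<1$.

When $r-s_1$ is of the order of $t_0$, the first cut is healed at once. This region contributes $f(s_2)$, which is subtracted in (\ref{virial}). The integral over $r$ in (\ref{rho2}) is therefore a finite part, given by analytic continuation in $K$. For $K$ slightly below $1$ all other singularities are integrable, so the cutoff can be removed at fixed $y$.

The evaluation in the appendix gives
\begin{equation}\label{ratio}
\frac{2\varrho_2}{\varrho_1^2}=\frac1x+3-\frac52\zeta_2x+\mathcal O(x^2).
\end{equation}
The pole cancels in (\ref{Phi2}), as it must. Together with (\ref{Phi1}),
\begin{equation}\label{Phi}
\Phi=X+Y+\zeta_2X\bigl(2\eta-\tfrac52Y\bigr)+\mathcal O(Y^2,\eta Y,\eta^2,X^2Y,X^2\eta).
\end{equation}

\subsection{Analysis of the flow}

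The flow (\ref{flow}) has a fixed point at
\begin{equation*}
Y^*=\eta,\qquad X^*=-\eta+\mathcal O(\eta^2).
\end{equation*}
The first relation reproduces $\alpha=1-\kappa$. Both couplings are small, which justifies the expansion in cuts. The eigenvalues $\lambda$ of the linearized flow satisfy
\begin{equation*}
\lambda\,\bigl(\lambda+\eta\,\partial_Y\Phi\bigr)=\eta\,(1+X^*)\,\partial_X\Phi .
\end{equation*}
At the fixed point, (\ref{Phi}) gives $\partial_Y\Phi=1+\mathcal O(\eta)$ and $(1+X^*)\partial_X\Phi=1-(1+\frac12\zeta_2)\eta+\mathcal O(\eta^2)$. The terms omitted in (\ref{Phi}) change $\lambda$ only at order $\eta^2$. The positive root is $1/\nu$, and this is our second main result:
\begin{equation}\label{main2}
\boxed{\;\frac1\nu=\eta^{1/2}-\frac\eta2-\Bigl(\frac38+\frac{\pi^2}{24}\Bigr)\eta^{3/2}+\mathcal O(\eta^2),\qquad\eta=1-\kappa.\;}
\end{equation}
Equivalently,
\begin{equation}\label{nueta}
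\nu=\eta^{-1/2}+\frac12+\Bigl(\frac58+\frac{\pi^2}{24}\Bigr)\eta^{1/2}+\mathcal O(\eta),\qquad\beta=\frac{\eta\,\nu}2 .
\end{equation}
The negative root gives the leading correction to scaling, $t^{-\omega}$, with $\omega=1/\nu+\eta+\mathcal O(\eta^2)$.

The leading term of (\ref{main2}) differs by a factor $\sqrt2$ from Kosterlitz's value $\sqrt{2\eta}$ for the Ising chain~\cite{Kost}. There it takes a pair of kinks to screen the interaction, so the screening is quadratic in the fugacity. In the TSP a single cut opens a gap, and the first equation of (\ref{flow}) is linear in $Y$.

\section{Comparison with numerical results}

The series (\ref{nueta}) can be used as it stands. It gives $\nu=3.99$ for $\kappa=0.9$ and $\nu=3.20$ for $\kappa=0.8$, while the simulations of Ref.~\cite{BH} give $3.9(2)$ and $3.17(8)$. The coefficients of (\ref{nueps}), on the other hand, grow quickly, and this series has to be resummed.

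We combine the two expansions in a two-sided interpolation, as is also done for long-range Ising models (see e.g.~\cite{Rong}). We replace the remainder in (\ref{main2}) by $\eta^2f_A(\varepsilon)$. The first four Taylor coefficients of $f_A$ are then fixed by (\ref{main1}), and we use its $[2/1]$ Pad\'e approximant:
\begin{equation}\label{A}
f_A=0.62582+0.52619\,\varepsilon-\frac{5.0877\,\varepsilon^2}{1+35.11\,\varepsilon}.
\end{equation}
This step is not a controlled approximation. To see how much the choice matters, we repeat it for $\nu$ instead of $1/\nu$. Replacing the remainder in (\ref{nueta}) by $\eta f_B(\varepsilon)$ gives
\begin{equation}\label{B}
f_B=0.64376-2.8354\,\varepsilon+\frac{36.609\,\varepsilon^2}{1+32.09\,\varepsilon}.
\end{equation}
No simulation data enter either formula.

\begin{table}[ht]
\centering
\begin{tabular}{l||l|l|l|l}
$\kappa$&one loop, Eq.~(\ref{old})&Eq.~(\ref{A})&Eq.~(\ref{B})&simulation~\cite{BH}\\\hline
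0.35&2.96&2.968&2.968&2.98(2)\\
0.375&2.91&2.931&2.930&2.95(2)\\
0.4&2.85&2.901&2.898&2.92(2)\\
0.45&2.74&2.860&2.847&2.86(2)\\
0.5&2.63&2.838&2.813&2.83(2)\\
0.6&2.40&2.853&2.801&2.87(3)\\
0.7&2.18&2.960&2.890&2.98(5)\\
0.8&1.95&3.234&3.163&3.17(8)\\
0.9&1.73&4.003&3.955&3.9(2)
\end{tabular}
\caption{The exponent $\nu_\parallel$ from the one-loop formula, from the two interpolations, and from the published simulations.}\label{data}
\end{table}

Table~\ref{data} shows the outcome. Interpolation (\ref{A}) lies within the error bars of all nine measurements. Interpolation (\ref{B}) is somewhat low at $\kappa=0.6$ and $0.7$. The two differ by less than $2.5\%$ at all listed points, which indicates the systematic uncertainty. Both reproduce the minimum of $\nu$.

For the boundary-induced transition at $\kappa=1/2$ they give $\beta=0.710$ and $\beta=0.703$. The measured value is $0.71(2)$, and the one-loop value is $0.625$~\cite{Simplest}.

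\section{Summary}

We have calculated the correlation time exponent of the timeline spreading process at both ends of its fluctuation-dominated range. The main results are the following.
\begin{enumerate}
\item M\"obius covariance and causality fix the full critical vertex up to one constant. The exponent then follows from the two equations (\ref{Veq}) and (\ref{Peq}).
\item Near $\kappa=1/3$ we obtain $\nu_\parallel$ and $\beta$ to three-loop order, Eq.~(\ref{main1}). Apart from gamma and polygamma values, the coefficients contain only the two hypergeometric constants (\ref{J}).
\item Near $\kappa=1$ the transition is governed by a dilute gas of cuts. The exponent $\nu_\parallel$ diverges as $(1-\kappa)^{-1/2}$, and $\beta$ vanishes as $\frac12(1-\kappa)^{1/2}$. Two further orders are given in Eq.~(\ref{main2}).
\item Together the two series account for the published values of $\nu_\parallel$ over the whole range, without an adjustable parameter.
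\end{enumerate}
The next term of (\ref{main2}) requires three cuts and seems within reach. It would also be interesting to prove the square-root law rigorously. A natural starting point is the multiscale analysis that establishes survival at $\kappa=1$~\cite{MSV}.

\appendix
\section*{Appendix: Auxiliary integrals}
\addcontentsline{toc}{section}{Appendix: Auxiliary integrals}

\subsection*{The averages (\ref{averages})}

The first average is $\psi(\frac13)-\psi(\frac23)=-2T$. For the second, expanding the logarithm gives $S=\sum_{n\ge1}n^{-1}[(\frac13)_n/(\frac23)_n]^2$. This is the derivative at $s=0$ of Dixon's sum~\cite{AAR},
\begin{equation*}
{}_3F_2(s,\tfrac13,\tfrac13;\tfrac23+s,\tfrac23+s;1)=\frac{\Gamma(1+\frac s2)\,\Gamma(\frac13+\frac s2)\,\Gamma(\frac23+s)^2}{\Gamma(1+s)\,\Gamma(\frac13+s)\,\Gamma(\frac23+\frac s2)^2}.
\end{equation*}
Hence $S=\psi(\frac23)-\frac12\psi(1)-\frac12\psi(\frac13)=(3T-\ell)/2$. For the third average, Selberg's integral~\cite{AAR} gives
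\begin{equation*}
\bigl\langle|v-v'|^{2s}\bigr\rangle=\frac{\Gamma(\frac13)^2\,\Gamma(\frac13+s)^2\,\Gamma(1+2s)}{B_0^2\,\Gamma(\frac23+s)\,\Gamma(\frac23+2s)\,\Gamma(1+s)} .
\end{equation*}
Differentiating at $s=0$ yields $\langle\ln|v-v'|\rangle=\psi(\frac13)+\frac12\psi(1)-\frac32\psi(\frac23)=-S-T$.

\subsection*{The two-cut integral (\ref{ratio})}

In (\ref{rho2}) substitute $s\to s/(1+s)$ for all three variables. With $K=1+x$,
\begin{equation*}
\varrho_2=-K\int_{0<s_1<r<s_2}\d s_1\,\d r\,\d s_2\;\frac{s_1^{-x}\,r^{x}\,(s_2-s_1)^{1+x}\,(1+s_1)^{2x}(1+s_2)^{2x}}{(r-s_1)^{2+x}\,(s_2-r)^{1+x}\,s_2^{1+x}} .
\end{equation*}
Set $s_1=(1-w)s_2$. The integrals over $r$ and $s_2$ are then Euler integrals.
\begin{itemize}
\item The integral over $r$ gives $B(-1-x,-x)\,{}_2F_1(-x,-x;-1-2x;w)$. By Euler's transformation this hypergeometric function equals $F(w)/(1-w)$, where $F={}_2F_1(-1-x,-1-x;-1-2x;w)$.
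\item The integral over $s_2$ gives $B(-2x,-2x)\,\tilde F(w)$, where $\tilde F={}_2F_1(-2x,-2x;-4x;w)$.
\end{itemize}
Since $KB(-1-x,-x)=(1+2x)B(-x,-x)$, we have
\begin{equation}\label{I}
\frac{2\varrho_2}{\varrho_1^2}=-(1+2x)\,\frac{2B(-2x,-2x)}{B(-x,-x)}\;I,\qquad
I=\int_0^1\d w\,[w(1-w)]^{-1-x}F(w)\tilde F(w).
\end{equation}
The ratio involving the beta functions is $1-3\zeta_2x^2+\mathcal O(x^3)$.

Up to factors $1+\mathcal O(x^2)$, uniformly in $n$, the coefficient of $w^n$ is $-x/n$ in $\tilde F$ (for $n\ge1$) and $x/[2n(n-1)]$ in $F$ (for $n\ge2$). To the required accuracy, therefore,
\begin{equation*}
\tilde F=1+x\ln(1-w),\qquad F=(1-w)+F(1)\,w+\frac x2(1-w)\ln(1-w).
\end{equation*}
Gauss's theorem gives
\begin{equation*}
F(1)=-\frac1{(1+2x)B(-x,-x)}=\frac{x}{2(1+2x)}\bigl(1+\mathcal O(x^2)\bigr).
\end{equation*}
Up to $\mathcal O(x^2)$, the three parts of $F$ contribute to $I$, respectively,
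\begin{gather*}
B(-x,1-x)-\zeta_2x=-\frac1x,\\
F(1)\,B(1-x,-x)\bigl[1+x\psi(-x)-x\psi(1-2x)\bigr]=-\frac1{1+2x},\\
\frac x2\int_0^1\frac{\d w}{w}\ln(1-w)=-\frac{\zeta_2x}2 .
\end{gather*}
Inserting their sum into (\ref{I}) gives Eq.~(\ref{ratio}).

\end{document}
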